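# Exact spin-1/2 solitons of the logarithmic model at arbitrary gauge couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Dirac field and a charged scalar field with logarithmic potential, both coupled to electromagnetism. Localized solutions of this model containing both matter fields were known only numerically, with the magnetic field omitted. They were conjectured to disappear when the scalar coupling $g$ is large or the spinor coupling $e$ is small. We prove that the complete field equations have smooth stationary solutions of finite energy for all nonzero $e$ and $g$, all masses $m>0$ and any prescribed fermion number. For one fermion, the angular momentum can be exactly $1/2$ or any other half-integer. The fermion is bound to a toroidal gauged $Q$-ball, whose charge can take every sufficiently large value. A second family has a compact core and yields solutions of the original radial equations at all nonzero couplings. The conjecture therefore fails for both systems.

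## I. Introduction

A regular localized solution of classical field equations describes a particle with finite size and finite self-energy. For a scalar field with logarithmic potential, the basic solution is a Gaussian lump [1]. Its electrically charged version was studied in Ref. [2].

Dzhunushaliev, Makhmudov and Zloshchastiev [3] added a Dirac field and reported localized configurations of spin $1/2$. Their work left three matters open. First, existence rested on numerical integration and local expansions. Second, the vector potential was set to zero although the spinor carries a current, so Ampère's law was not satisfied. Third, they conjectured that solutions cease to exist at very large $g$ or very small $e$.

The closest later work is that of Dzhunushaliev, Folomeev and Shnir [4]. They included the magnetic field and numerically found a normalized fermion bound to a spinning gauged $Q$-ball, for a sextic potential and a common coupling $e=0.1$. Existence theorems are available for a single matter field. For the Maxwell–Dirac system, following Lisi's computation [5], they were obtained by Esteban, Georgiev and Séré [6], Abenda [7], and Comech and Stuart [8]. Nolasco [9] constructed a normalized solution at the physical coupling. For the Klein–Gordon–Maxwell system see Ref. [10]. We know of no existence proof with both matter fields present.

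Here we give such a proof, with no restriction on the size of the couplings or of the fermion number. The idea is to let the scalar field form a large ring. Its charge can then exceed that of the fermion by any factor, while its potential well stays shallow.

Related shapes are known. Tamaki and Sakai [11] found numerical evidence for spherical shells of arbitrarily large charge in the logarithmic model. Rings supported by phase winding appear in Ref. [12], and rings formed in time evolution in Ref. [13]. Our ring has no winding: its tension is balanced by Coulomb repulsion, as in the liquid-drop torus of Ren and Wei [14]. Concentration on circles in external potentials was studied in Ref. [15].

Section II sets out the model. Section III states and proves the two existence theorems, and Section IV discusses their consequences and limits.

## II. The model

We set $\hbar=c=1$ and use the dimensionless variables of Ref. [3], in which both constants of the logarithmic potential equal one.

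### A. Lagrangian and field equations

The Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\bar\chi(i\gamma^\mu D_\mu-m)\chi+|D_\mu\Psi|^2+|\Psi|^2(\ln|\Psi|^2-1). \tag{1}
$$

Here $D_\mu=\partial_\mu+ieA_\mu$ on $\chi$ and $D_\mu=\partial_\mu+igA_\mu$ on $\Psi$. The scalar terms are normalized to match the radial equations of Ref. [3].

Take static potentials $(\phi,\mathbf A)$ and matter fields $\mathrm e^{-iEt}\psi$ and $\mathrm e^{-i\epsilon t}\chi$, with $\psi$ real and $\nabla\cdot\mathbf A=\mathbf A\cdot\nabla\psi=0$. The field equations become

$$
-\Delta\psi+\left[g^2|\mathbf A|^2-(E-g\phi)^2\right]\psi-\psi\ln\psi^2=0, \tag{2}
$$

$$
H\chi=\epsilon\chi,\qquad H=\boldsymbol\alpha\cdot(-i\nabla-e\mathbf A)+m\beta+e\phi, \tag{3}
$$

$$
-\Delta\phi=\varrho\equiv2g(E-g\phi)\psi^2+\nu e|\chi|^2, \tag{4}
$$

$$
-\Delta\mathbf A=\mathbf I\equiv-2g^2\psi^2\mathbf A+\nu e\,\chi^\dagger\boldsymbol\alpha\chi. \tag{5}
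$$

The Lagrangian (1) gives $\nu=1$, whereas the radial Gauss law of Ref. [3] has $\nu=-1$. Our existence proofs cover both signs.

A solution is called *regular and localized* if it is smooth, $\psi$ and $\chi$ decay exponentially, and the potentials vanish at infinity.

### B. Angular momentum and other observables

The fermion number is $N=\int|\chi|^2$ and the total charge is $Q=\int\varrho$. For $\nu=1$, the energy and the gauge-invariant angular momentum are

$$
M=\int\Big\{\tfrac12|\nabla\phi|^2+\tfrac12|\nabla\times\mathbf A|^2+|\nabla\psi|^2+\big[(E-g\phi)^2+g^2|\mathbf A|^2+1-\ln\psi^2\big]\psi^2+\chi^\dagger(H-e\phi)\chi\Big\},
$$

$$
\mathbf J=\int\Big\{\chi^\dagger\big[\mathbf x\times(-i\nabla-e\mathbf A)+\tfrac12\boldsymbol\Sigma\big]\chi-2g(E-g\phi)\psi^2\,\mathbf x\times\mathbf A-\mathbf x\times\big[\nabla\phi\times(\nabla\times\mathbf A)\big]\Big\}.
$$

### C. Solution ansatz

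Use cylindrical coordinates $(\rho,\theta,z)$. A function is called *symmetric* if it is independent of $\theta$ and even in $z$. A vector field is symmetric if it equals $A_\theta\mathbf e_\theta$ with $A_\theta$ symmetric. Convolution with $G=1/(4\pi|\mathbf x|)$ preserves both classes. We take $\psi$, $\phi$ and $\mathbf A$ symmetric, which ensures $\nabla\cdot\mathbf A=\mathbf A\cdot\nabla\psi=0$.

For a half-integer $j$, let $\mathcal H_j$ be the space of square-integrable spinors which, in the standard representation, have the form

$$
\chi=\big(X_1\mathrm e^{i(j-\frac12)\theta},\ X_2\mathrm e^{i(j+\frac12)\theta},\ iX_3\mathrm e^{i(j-\frac12)\theta},\ iX_4\mathrm e^{i(j+\frac12)\theta}\big)^T .
$$

The $X_i$ depend on $(\rho,z)$, with $X_1,X_4$ even and $X_2,X_3$ odd in $z$.

For symmetric potentials, $H$ preserves $\mathcal H_j$ and acts on the $X_i$ with real coefficients. A simple eigenvalue therefore has an eigenfunction with real $X_i$. Then $|\chi|^2$ is symmetric, and so is

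$$
\chi^\dagger\boldsymbol\alpha\chi=2(X_1X_4-X_2X_3)\,\mathbf e_\theta,\qquad |\chi^\dagger\boldsymbol\alpha\chi|\le|\chi|^2 .
$$

For the $s_{1/2}$ spinor of Ref. [3], with radial functions $f$ and $h$, this current has magnitude $2|fh|\rho/|\mathbf x|$. That is why $\mathbf A=0$ does not solve Eq. (5).

The electromagnetic contribution to $J_z$ is $\int\nabla\phi\cdot\nabla(\rho A_\theta)=\int\varrho\,\rho A_\theta$. It cancels the matter terms containing $\mathbf A$, and leaves the known relation (cf. Ref. [4])

$$
J_z=Nj. \tag{6}
$$

## III. Regular localized solutions

Below, $\simeq$ means that the ratio of the two sides tends to one.

**Theorem 1 (all couplings and fermion numbers).** *Fix $m>0$, $e\ne0$, $g\neq0$, $N>0$, $j\in\mathbb Z+\frac12$ and $\nu=\pm1$. There is $Q_0$ such that, for every $Q$ with $|Q|\ge Q_0$ and $eQ<0$, Eqs. (2)–(5) have a regular localized solution with $\psi>0$, $\chi\in\mathcal H_j$, $0<\epsilon<m$, fermion number $N$ and total charge $Q$.*

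*As $|Q|\to\infty$, the scalar field is a ring of radius $R\to\infty$ with Gaussian cross section, and*

$$
E^2\simeq\ln\ln R,\qquad |Q|\simeq\frac{4\pi^2R}{|gE|\ln R},\qquad m-\epsilon\simeq\left|\frac e{gE}\right|. \tag{7}
$$

*For $\nu=1$ one also has $J_z=Nj$ and $M\simeq|EQ/g|$.*

**Theorem 2 (compact core).** *Fix $m>0$, $g\ne0$, $e_*>0$ and $\nu=\pm1$, and put $Z=2\pi^{3/2}gE\,\mathrm e^{3-E^2}$. There is $E_0$ such that, whenever*

$$
0<|e|\le e_*,\qquad |E|\ge E_0,\qquad egE<0,\qquad 0<N\le\frac{|Z|}{100|e|},
$$

*Eqs. (2)–(5) have a regular localized solution with frequency $E$, $\psi>0$, $\chi\in\mathcal H_{1/2}$, $0<\epsilon<m$ and fermion number $N$. As $|E|\to\infty$, uniformly in $\mathbf x$,*

$$
\psi=\mathrm e^{(3-E^2)/2}\big[\mathrm e^{-|\mathbf x|^2/2}+o(1)\big].
$$

*The same holds for the radial system of Ref. [3], that is, for Eqs. (2)–(4) with $\mathbf A=0$, radial $\psi$ and $\phi$, and an $s_{1/2}$ spinor.*

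We first solve each matter equation in given potentials. We then close the system with Schauder's theorem: a continuous map of a nonempty closed convex subset of a Banach space into a compact part of that subset has a fixed point.

### A. Scalar field

We treat two geometries together. For the **ring**, set $n=2$ and

$$
\tilde\rho=\sqrt{1+\rho^2},\qquad y=(\tilde\rho-R,\ z),\qquad 
\langle F\rangle=\frac1{2\pi R}\int F\,d^3x=\int_{y_1>1-R}F\Big(1+\frac{y_1}R\Big)d^2y .
$$

On axisymmetric functions,

$$
\Delta=(1-\tilde\rho^{-2})\partial_{y_1}^2+\partial_{y_2}^2+(\tilde\rho^{-1}+\tilde\rho^{-3})\partial_{y_1}. \tag{8}
$$

For the **ball**, set $n=3$, $y=\mathbf x$ and $\langle F\rangle=\int F\,d^3x$.

In both cases let $d=|y|$ and $\Gamma=\mathrm e^{-d^2/2}$. Then $-\Delta_y\Gamma-n\Gamma-\Gamma\ln\Gamma^2=0$, where $\Delta_y$ is the flat Laplacian of $\mathbb R^n$.

The next lemma is a Lyapunov–Schmidt reduction with a truncated nonlinearity, in the spirit of Refs. [16,17]. For the ball, omit $c_1$ and the constraint containing $y_1$.

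**Lemma 1.** *There are absolute constants $0<\delta\le10^{-6}$ and $\eta_0>0$ with the following property. Let $|\mu|\le\delta$ and $0<\eta\le\eta_0$. Let $W$ be continuous and symmetric, with*

$$
|W|\le5,\qquad |W+\mu|\le\eta(1+d).
$$

*For the ring assume also $R\ge1/\eta$. Then there are a unique symmetric $u\in H^1(\mathbb R^3)$ and unique numbers $c_0,c_1$ such that*

$$
-\Delta u+(W-n)u-u\ln u^2=(c_0+c_1y_1)\Gamma, \tag{9}
$$

$$
\langle(u-\Gamma)\Gamma\rangle=\langle(u-\Gamma)y_1\Gamma\rangle=0,\qquad |u|\le\min(\Gamma+\delta,\ 4\mathrm e^{-d}).
$$

*They depend continuously on $(W,R)$, with the supremum norm for $W$ and $u$. As $\eta\to0$, uniformly in the data,*

$$
\langle|\nabla(u-\Gamma)|^2+(u-\Gamma)^2\rangle\to0,\qquad \|u-\Gamma\|_\infty\to0,\qquad c_0+\mu\to0,\qquad c_1\to0 .
$$

*If $c_0=c_1=0$, then $u>0$.*

*Proof.* **Coercivity.** Put $\bar u=\Gamma+\delta$ and

$$
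q(v)=\big\langle|\nabla v|^2+(W-n-2-\ln\bar u^2)v^2\big\rangle .
$$

Let $\mathcal N$ consist of the symmetric $H^1$ functions orthogonal to $\Gamma$ and $y_1\Gamma$. We claim that $q(v)\ge\langle v^2\rangle$ on $\mathcal N$ when $\delta$ and $\eta$ are small.

Otherwise there is a sequence with $\delta,\eta\to0$, $\langle v^2\rangle=1$ and $q(v)<1$. The potential in $q$ is bounded below, and for $d\ge D$ it is at least $-10-2\ln(\mathrm e^{-D^2/2}+\delta)$. Hence the gradients are bounded and no mass escapes to $|y|=\infty$. A subsequence converges locally in $L^2$ to a unit vector $v\in H^1(\mathbb R^n)$ with

$$
\int|\nabla v|^2+(|y|^2-n-2)v^2\le1 .
$$

By the constraints and parity, $v$ is orthogonal to $\Gamma$ and to every $y_i\Gamma$. These span the first two eigenspaces of $-\Delta_y+|y|^2-n-2$, whose eigenvalues are $-2,0,2,\dots$. The integral is therefore at least $2$, a contradiction.

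Fix such a $\delta\le10^{-6}$. Since the potential is bounded below, we also have $q(v)\ge c\langle|\nabla v|^2+v^2\rangle$ on $\mathcal N$, with $c>0$ absolute.

**Existence.** Let $\tilde f(\mathbf x,t)=t\ln t^2$ for $|t|\le\bar u$, continued linearly in $t$ with matching slope for $|t|>\bar u$. Then $\partial_t\tilde f\le\ln\bar u^2+2$. Consequently

$$
S(u)=\Big\langle\tfrac12|\nabla u|^2+\tfrac12(W-n)u^2-\int_0^u\tilde f\,dt\Big\rangle
$$

is the sum of $q(u)/2$ and a nonnegative, convex, lower semicontinuous functional. It is finite at $\Gamma$, so it has a unique minimizer $u=\Gamma+v$ on $\Gamma+\mathcal N$. Compactly supported variations give Eq. (9), with $\tilde f$ in place of $u\ln u^2$.

Let $r=-\Delta\Gamma+(W-n)\Gamma-\Gamma\ln\Gamma^2$. Convexity gives

$$
0\ge S(u)-S(\Gamma)\ge\langle rv\rangle+\tfrac12q(v).
$$

We have $r=W\Gamma+(\Delta_y-\Delta)\Gamma$. Equation (8) and the inequality $1/\tilde\rho\le(1+d)/R$ give $\langle(r+\mu\Gamma)^2\rangle=O(\eta^2)$. Since $\langle\Gamma v\rangle=0$, it follows that $\langle|\nabla v|^2+v^2\rangle=O(\eta^2)$.

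Testing the equation against fixed compactly supported functions of $y$ now gives $c_0+\mu\to0$ and $c_1\to0$. Interior $H^2$ estimates in $y$ give $v\to0$ uniformly on each set $d\le D$.

**Removal of the truncation.** Fix $D\ge3$ with $\mathrm e^{-D}\le\delta$. For $d>D$ we have $\bar u\le2\delta$, and hence $W-n-\tilde f(\mathbf x,u)/u\ge10$ wherever $u\neq0$. For small $\eta$, Kato's inequality gives

$$
(-\Delta+10)|u|\le(1+d)\Gamma\le7\mathrm e^{-d}\qquad(d>D).
$$

In both geometries $\Delta\mathrm e^{-d}\le3\mathrm e^{-d}$ in this region. Also $|u|\le2\Gamma\le\mathrm e^{-d}$ on $d=D$. The maximum principle therefore gives $|u|\le\mathrm e^{-d}\le\delta$ for $d\ge D$.

For $d\le D$ and small $\eta$ we have $|v|\le\min(\delta,\Gamma/2)$. This proves the stated bounds and the uniform convergence, and shows that the truncation is inactive.

**Uniqueness and continuity.** The difference $v\in\mathcal N$ of two solutions obeying the bounds satisfies $q(v)\le0$, as one sees by subtracting the equations and testing with $v$. Thus $v=0$. For a convergent sequence of data, the exponential bound and elliptic estimates give subsequential uniform limits that solve the limiting problem. Uniqueness then gives continuity.

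**Positivity.** Let $c_0=c_1=0$. We have $u>0$ for $d\le D$, and the maximum principle gives $u\ge0$ outside. Moreover $\Delta u\le\mathcal B(u)$ with $\mathcal B(t)=Ct(1+|\ln t|)$.

Vázquez's theorem [18] states that a nonnegative, nonzero solution of $\Delta u\le\mathcal B(u)$ on a connected open set is positive, provided $\mathcal B$ is continuous and nondecreasing, $\mathcal B(0)=0$, and $\int_0^1[t\mathcal B(t)]^{-1/2}dt=\infty$. These conditions hold here. ∎

### B. Spinor field

Write $V=e\phi$ and $H_0=-i\boldsymbol\alpha\cdot\nabla+m\beta$. Let $\lambda_k(t)\le0$ be the $k$th min-max value of $-t\Delta/2m+V$ on the upper two components of $\mathcal H_j$. We compare $H$ with these operators by eliminating the lower components, as in Ref. [19]. Unmarked norms are $L^2(\mathbb R^3)$ norms.

**Lemma 2.** *Let $V$ and $\mathbf A$ be symmetric, continuous and vanishing at infinity. Assume that $v_0=\|V\|_\infty$ and $\omega=\|e\mathbf A\|_\infty$ are at most $m/4$. Put $t_\pm=1\pm2v_0/m$ and suppose that*

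$$
\lambda_2(t_-)-\lambda_1(t_+)>2\omega. \tag{10}
$$

*Then the lowest positive point of the spectrum of $H$ in $\mathcal H_j$ is a simple isolated eigenvalue $\epsilon<m$, and*

$$
\lambda_1(t_-)-\omega\le\epsilon-m\le\lambda_1(t_+)+\omega. \tag{11}
$$

*Its eigenfunction satisfies $\|\nabla\chi\|\le2m\|\chi\|$. For every bounded Lipschitz function $F$ supported where $|V|+|e\mathbf A|\le(m-\epsilon)/2$,*

$$
\|F\chi\|\le\frac2{m-\epsilon}\,\big\||\nabla F|\chi\big\|. \tag{12}
$$

*At fixed $\|\chi\|$, the densities $|\chi|^2$ and $\chi^\dagger\boldsymbol\alpha\chi$ depend continuously on $(V,\mathbf A)$, from the supremum norm to $L^1\cap L^2$.*

*Proof.* First set $\mathbf A=0$. The positive spectrum lies in $[m-v_0,\infty)$ and is discrete below $m$. For $m-v_0\le\epsilon\le m$, consider the form on upper components

$$
T_\epsilon(\xi)=\int\frac{|\boldsymbol\sigma\cdot\nabla\xi|^2}{m+\epsilon-V}+(m-\epsilon+V)|\xi|^2 .
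$$

Adjoining the lower component $-i\boldsymbol\sigma\cdot\nabla\xi/(m+\epsilon-V)$ identifies its kernel with that of $H_0+V-\epsilon$.

Its min-max values $\Theta_k(\epsilon)$ are continuous, strictly decreasing in $\epsilon$, and nonnegative at $\epsilon=m-v_0$. Since $\|\boldsymbol\sigma\cdot\nabla\xi\|=\|\nabla\xi\|$,

$$
\lambda_k(t_-)\le\Theta_k(\epsilon)-(m-\epsilon)\le\lambda_k(t_+).
$$

The same comparison puts the essential spectrum of $T_\epsilon$ in $[m-\epsilon,\infty)$.

Thus the $k$th positive eigenvalue $\epsilon_k<m$, counted with multiplicity, is the zero of $\Theta_k$. If there is no such zero, put $\epsilon_k=m$. In either case $\lambda_k(t_-)\le\epsilon_k-m\le\lambda_k(t_+)$.

Now switch on $-e\boldsymbol\alpha\cdot\mathbf A$, whose norm is at most $\omega$. By (10), neither the gap above $\epsilon_1$ nor the gap around zero closes. The spectral projection between them keeps rank one, which proves simplicity and (11).

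The gradient bound follows from $\|\nabla\chi\|\le\|H_0\chi\|$. For (12), use

$$
(m-\epsilon)\|F\chi\|\le\|(H_0-\epsilon)F\chi\|\le\tfrac12(m-\epsilon)\|F\chi\|+\big\||\nabla F|\chi\big\|.
$$

Finally, the spectral projection is norm continuous and $\chi$ is bounded in $L^6$. Interpolation gives the continuity of the densities. ∎

### C. Asymptotics

Convolution with $G$ is continuous from $L^1\cap L^2$ to the continuous functions vanishing at infinity. It maps a bounded family with uniformly small tails in $L^1\cap L^2$ to a relatively compact family, by the Arzelà–Ascoli theorem. This will supply the compactness needed below.

Suppose next that $u$ and $\chi$ come from Lemmas 1 and 2, that $\psi$ is a constant multiple of $u$, and that $\phi=G*\varrho$ and $\mathbf A=G*\mathbf I$. In (12), take $F$ to be an exterior cutoff times $\min(\mathrm e^{(m-\epsilon)|\mathbf x|/4},K)$ and let $K\to\infty$. This gives exponential decay of $\chi$ in $L^2$.

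Elliptic regularity then shows that all fields are $C^2$, and that $\psi$, $\chi$ and their gradients decay exponentially pointwise. If $\psi>0$, all fields are smooth. The multipole expansion gives

$$
\phi=\frac Q{4\pi|\mathbf x|}+O(|\mathbf x|^{-3}),\qquad 
\mathbf A=\frac{\mathbf m\times\mathbf x}{4\pi|\mathbf x|^3}+O(|\mathbf x|^{-3}),\qquad \mathbf m=\tfrac12\int\mathbf x\times\mathbf I,
$$

with the corresponding estimates for the gradients. In particular, $M$ is finite and the integrations by parts in this paper are justified.

### D. Toroidal solution

We work in the ring geometry and put

$$
\Lambda=\ln R,\qquad L=\ln\Big(1+\frac R{1+d}\Big).
$$

**Lemma 3.** *If $R\ge2$ and $s$ is symmetric with $|s|\le\mathrm e^{-d}$, then*

$$
\Big|G*s-\frac{\langle s\rangle}{2\pi}L\Big|\le C_*
$$

*everywhere, with an absolute constant $C_*$.*

*Proof.* Let $D$ be the distance between $(\rho,z)$ and $(\rho',z')$. The kernel of $G$ with respect to $d\rho'dz'$ is

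$$
\frac{\rho'}{4\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{D^2+4\rho\rho'\sin^2(\theta/2)}}=\frac1{2\pi}\ln\Big(1+\frac{\rho'}D\Big)+O(1).
$$

Indeed, both sides are bounded if $D\ge\rho'/2$. If $D<\rho'/2$, use $\rho/\rho'=1+O(D/\rho')$ and

$$
\int_0^{2\pi}[t^2+4\sin^2(\theta/2)]^{-1/2}d\theta=2\ln(1/t)+O(1),\qquad 0<t\le1 .
$$

Let $d'$ be the value of $d$ at the source point. Then $|D-d|\le1+d'$ and $|\rho'-R|\le1+d'$, so

$$
|\ln(1+\rho'/D)-L|\le C\ln(2+d')+\ln(1+1/D).
$$

The right side has a uniformly bounded integral against $\mathrm e^{-d'}d\rho'dz'$. Finally, $\int s\,d\rho'dz'=\langle s\rangle+O(1/R)$ and $L\le\ln(1+R)$. ∎

*Proof of Theorem 1.* Put

$$
\mathcal Q(R)=\frac{4\pi^2R}{|g|\ln R\,\sqrt{\ln\ln R}},
$$

and define the large number $R_*$ by $\mathcal Q(R_*)=|Q|$. Let $\mathcal K$ be the closed convex set of all $(b,\mathbf B,p,k,\mu,R)$ such that $b$ and $\mathbf B$ are symmetric, continuous and vanishing at infinity, and

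$$
\|b\|_\infty\le192C_*+1,\quad\|\mathbf B\|_\infty\le1,\quad \tfrac12\le p\le4,\quad1\le k\le3,\quad|\mu|\le\delta,\quad\tfrac12R_*\le R\le2R_* .
$$

All estimates below are uniform on $\mathcal K$ as $R_*\to\infty$. Constants may depend on $m,e,g,N,j$.

**Step 1: the scalar field.** Given a point of $\mathcal K$, set

$$
\Phi=\frac{pL+b}\Lambda,\qquad\mathbf A=\frac{\mathbf B}{\Lambda^2},\qquad\kappa=\frac{2k}\Lambda,\qquad\Phi_0=\Phi|_{d=0}=p+o(1).
$$

Determine $a>0$ and $E$, with $|E|>1$ and $egE<0$, by

$$
4g^2E^2a^2=\kappa,\qquad E^2+\ln a^2=2+\Phi_0+\mu. \tag{13}
$$

These give $E^2-\ln E^2=2+\Phi_0+\mu+\ln(2g^2\Lambda/k)$. Hence $E$ is unique, depends continuously on the data, and satisfies $E^2\simeq\ln\Lambda$. Put

$$
\phi=\frac\Phi{2gE},\qquad W=\Phi-\Phi_0-\frac{\Phi^2}{4E^2}+g^2|\mathbf A|^2-\mu .
$$

We have $-o(1)\le\Phi\le4+o(1)$ and $|\Phi-\Phi_0|\le C[1+\ln(1+d)]/\Lambda$. Lemma 1 therefore applies with $\eta=o(1)$. By (13), the function $\psi=au$ satisfies Eq. (2) with right side $a(c_0+c_1y_1)\Gamma$.

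**Step 2: the spinor.** Here $V=-\tau\Phi$ with $\tau=|e|/(2|gE|)\to0$, so $t_\pm\to1$. Put $\ell=(\Lambda/\tau)^{1/2}$. Then $\ell\to\infty$ and $\ln\ell=o(\Lambda)$. We claim that, for some $c>0$,

$$
\lambda_2(t_-)-\lambda_1(t_+)\ge c\,\ell^{-2},\qquad\lambda_1(t_\pm)=-\tau p\,[1+o(1)]. \tag{14}
$$

In the variable $Y=y/\ell$,

$$
\ell^2V+p\ln\frac R\ell=pU-b,\qquad U=-\ln\Big(\frac\ell R+\frac\ell{1+\ell|Y|}\Big).
$$

The function $U$ tends to $\ln|Y|$ in $L^q_{\rm loc}$ for every finite $q$, and

$$
U\ge\min\{\ln|Y|,\ \ln(R/\ell)\}-\ln2. \tag{15}
$$

On bounded sets of $Y$, the rescaled metric and measure become flat. The centrifugal terms $\ell^2(j\mp\frac12)^2/\rho^2$ are nonnegative and tend to zero there.

Take any sequence of data with $R_*\to\infty$. Pass to a subsequence along which $p\to p_\infty$ and $b(\ell Y)\to b_\infty$ weakly-$*$ in $L^\infty_{\rm loc}$. For $i=1,2$, the numbers $\ell^2\lambda_i(t_\pm)+p\ln(R/\ell)$ converge to the first two eigenvalues of

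$$
-\frac{\Delta_Y}{2m}+p_\infty\ln|Y|-b_\infty\qquad\text{on }L^2(\mathbb R^2). \tag{16}
$$

Here $X_1$ supplies the functions even in $Y_2$, and $X_2$ the odd ones.

To verify this convergence, note that compactly supported trial functions give the upper bounds. For the lower bounds, the singularity of $\ln|Y|$ is form bounded by an arbitrarily small multiple of the kinetic energy. By (15), normalized sequences of bounded rescaled energy are therefore bounded in $H^1_{\rm loc}$ and lose no mass at infinity. Orthonormal pairs of eigenfunctions have orthonormal subsequential limits, and lower semicontinuity gives the lower bounds.

The operator (16) has compact resolvent. Its lowest eigenvalue is simple, since ground states of a scalar Schrödinger operator can be chosen strictly positive. As the sequence of data was arbitrary, (14) follows.

Since $\omega\le|e|\Lambda^{-2}=o(\ell^{-2})$, Lemma 2 applies. It gives an eigenfunction, which we normalize by $\|\chi\|^2=N$, with

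$$
m-\epsilon=\tau p\,[1+o(1)]. \tag{17}
$$

**Step 3: the field of the fermion.** For $d\ge R/4$ we have $|V|+|e\mathbf A|=O(\tau/\Lambda)$. Thus (12) gives

$$
\|\chi\|_{L^2(d\ge R/2)}\le\frac C{\tau R}.
$$

Fix $\mathbf x$ and split $\int|\chi(\mathbf x')|^2|\mathbf x-\mathbf x'|^{-1}d^3x'$ into three parts. By Hardy's inequality, any set $\Omega$ contributes at most $2\|\chi\|_{L^2(\Omega)}\|\nabla\chi\|$.

- The region $d\ge R/2$ contributes at most $C/(\tau R)$.
- The region $|\mathbf x'-\mathbf x|\ge R^{1/3}$ contributes at most $NR^{-1/3}$.
- The remaining region lies in a wedge of angle $O(R^{-2/3})$. By axial symmetry its mass is $O(R^{-2/3})$, so it contributes $O(R^{-1/3})$.

Consequently

$$
\|G*|\chi|^2\|_\infty\le CR^{-1/3}. \tag{18}
$$

**Step 4: the map.** Compute $\varrho$ and $\mathbf I$ from these fields. Then

$$
2gE\varrho=s+2\nu gEe|\chi|^2,\qquad s=\kappa\Big(1-\frac\Phi{2E^2}\Big)u^2 .
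$$

Lemma 1 gives $|s|\le32\kappa\,\mathrm e^{-d}$ and $\langle s\rangle=\pi\kappa[1+o(1)]$. Define

$$
p'=\frac{\Lambda\langle s\rangle}{2\pi},\qquad b'=2gE\Lambda\,G*\varrho-p'L,\qquad\mathbf B'=\Lambda^2G*\mathbf I,
$$

$$
\mu'=\mu+c_0,\qquad k'=\Pi(k+c_1),\qquad R'=\Pi\Big(R+|Q|-\Big|\int\varrho\Big|\Big).
$$

Here $\Pi$ denotes the nearest point of the interval allowed in $\mathcal K$.

We have $p'=k+o(1)$ and $\mu'=o(1)$. Lemma 3 and (18) give $\|b'\|_\infty\le192C_*+o(1)$. Since $2g^2\psi^2=\kappa u^2/(2E^2)$, they also give

$$
\|\mathbf B'\|_\infty\le CE^{-2}+C\Lambda^2R^{-1/3}<1 .
$$

Thus $\mathcal K$ is mapped into itself.

For fixed $R_*$, the map is continuous by Lemmas 1 and 2. The sources are bounded in $L^1\cap L^2$. Their tails are uniformly small, by $|u|\le4\mathrm e^{-d}$, (12) and the $L^6$ bound on $\chi$. The image is therefore relatively compact, and Schauder's theorem gives a fixed point.

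At this point Eqs. (3)–(5) hold exactly, $c_0=0$, and $\Phi_0=k+o(1)$.

**Step 5: balance of forces.** It remains to show that $c_1=0$. Multiply the scalar equation by $\mathbf x\cdot\nabla\psi+\frac32\psi$ and integrate:

$$
\int\Big\{|\nabla\psi|^2-\tfrac32\psi^2-\tfrac12\psi^2\,\mathbf x\cdot\nabla\big[g^2|\mathbf A|^2-(E-g\phi)^2\big]\Big\}
=a^2c_1\int y_1\Gamma\big(\mathbf x\cdot\nabla u+\tfrac32u\big).
$$

The same dilation argument applied to Eqs. (3)–(5) gives

$$
K_\chi\equiv\int\chi^\dagger(-i\boldsymbol\alpha\cdot\nabla)\chi=e\int\big[|\chi|^2\,\mathbf x\cdot\nabla\phi-\chi^\dagger\boldsymbol\alpha\chi\cdot(\mathbf x\cdot\nabla)\mathbf A\big],
$$

$$
\int\varrho\,\mathbf x\cdot\nabla\phi=-\tfrac12\int|\nabla\phi|^2,\qquad\int\mathbf I\cdot(\mathbf x\cdot\nabla)\mathbf A=-\tfrac12\int|\nabla\mathbf A|^2 .
$$

Combining these identities, we obtain

$$
\int\Big\{|\nabla\psi|^2-\tfrac32\psi^2+\tfrac14|\nabla\phi|^2-\tfrac14|\nabla\mathbf A|^2\Big\}+\frac\nu2K_\chi
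=a^2c_1\int y_1\Gamma\big(\mathbf x\cdot\nabla u+\tfrac32u\big). \tag{19}
$$

Divide by $2\pi Ra^2$, which tends to infinity by (13). By Lemma 1, both $\langle|\nabla u|^2\rangle$ and $\langle u^2\rangle$ tend to $\pi$. Next,

$$
\frac1{2\pi Ra^2}\int|\nabla\phi|^2=\frac1{2\pi Ra^2}\int\phi\varrho=\frac{\langle\Phi s\rangle}\kappa+o(1)=\pi k+o(1).
$$

The terms $K_\chi$ and $\int|\nabla\mathbf A|^2=\int\mathbf A\cdot\mathbf I\le|e|N\|\mathbf A\|_\infty$ are bounded, so they disappear in the limit.

On the right, $\mathbf x\cdot\nabla=(\tilde\rho-\tilde\rho^{-1})\partial_{y_1}+y_2\partial_{y_2}$ and $\int_{\mathbb R^2}y_1\Gamma\,\partial_{y_1}\Gamma=-\pi/2$. Equation (19) becomes

$$
c_1R\,[1+o(1)]=\frac{2-k}2+o(1). \tag{20}
$$

If $k=1$, then $c_1>0$ and $k'>k$. If $k=3$, then $c_1<0$ and $k'<k$. Neither is possible at a fixed point. Hence $1<k<3$, and $k'=k$ forces $c_1=0$.

Equation (2) now holds exactly. Lemma 1 gives $\psi>0$, and (20) gives $k=2+o(1)$.

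**Step 6: the charge.** We now have

$$
\int\varrho=\nu eN+\frac{2\pi R\langle s\rangle}{2gE}=\frac{4\pi^2R}{gE\Lambda}[1+o(1)].
$$

Its sign is opposite to that of $e$, and its modulus is $\mathcal Q(R)[1+o(1)]$. At $R=R_*/2$ the modulus is asymptotic to $|Q|/2$, so $R'>R$. At $R=2R_*$ it is asymptotic to $2|Q|$, so $R'<R$. Thus $R$ is interior, and $R'=R$ gives $\int\varrho=Q$.

Section III C shows that the solution is regular and localized. Its profile is $\psi=a[\Gamma+o(1)]$. The relations (7) follow from (13), (17), the charge formula above and $p=2+o(1)$.

In $M$, the terms $E^2\psi^2$ and $-\psi^2\ln a^2$ each contribute $2\pi^2RE^2a^2[1+o(1)]$, and all others are $O(Ra^2)$. Since $|Q|\simeq4\pi^2R|gE|a^2$, we get $M\simeq|EQ/g|$. The angular momentum is given by (6). ∎

### E. Limit cases: the compact core

*Proof of Theorem 2.* Use the ball geometry and write $r=|\mathbf x|$. Put $\zeta=|eZ|/4\pi$. All estimates are taken as $|E|\to\infty$, uniformly in $e$ and $N$. In particular, $\zeta\to0$.

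Consider the closed convex set of triples $(V,\mathbf A,\mu)$, with symmetric continuous potentials vanishing at infinity, such that

$$
\Big|V+\frac\zeta{1+r}\Big|\le\frac\zeta{100(1+r)}+\frac{C_1\zeta}{(1+r)^2}+\frac{m\zeta^2}{20},\qquad|e\mathbf A|\le\frac{m\zeta^2}{20},\qquad|\mu|\le\delta. \tag{21}
$$

The absolute constant $C_1$ is fixed below. With $\phi=V/e$, both $\phi$ and $\mathbf A$ are $O(|Z|)$. Lemma 1 therefore applies to

$$
W=2gE\phi-g^2\phi^2+g^2|\mathbf A|^2-\mu .
$$

If $a^2=\mathrm e^{3+\mu-E^2}$, then $\psi=au$ solves Eq. (2) with right side $ac_0\Gamma$.

For the spinor, (21) implies

$$
\Big|V+\frac\zeta r\Big|\le\frac\zeta{100r}+\frac{(C_1+1)\zeta}{r^2}+\frac{m\zeta^2}{20}.
$$

By Hardy's inequality, the $r^{-2}$ term changes the coefficient of the kinetic energy by $O(\zeta)$. The first two hydrogen levels in our sector are $-m\zeta^2/2$, which is simple, and $-m\zeta^2/8$. Hence

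$$
-0.57\,m\zeta^2\le\lambda_1(t_\pm)\le-0.43\,m\zeta^2,\qquad\lambda_2(t_-)\ge-0.18\,m\zeta^2 .
$$

Lemma 2 applies and gives $m\zeta^2/3\le m-\epsilon\le2m\zeta^2/3$. Normalize its eigenfunction by $\|\chi\|^2=N$.

Let $P=V-e\boldsymbol\alpha\cdot\mathbf A$. We use the identity

$$
\|\nabla\chi\|^2+m^2N=\|(\epsilon-P)\chi\|^2,
$$

together with (21), Hardy's inequality and the bound $\int|\chi|^2/|\mathbf x-\mathbf x_0|\le\|\chi\|\|\nabla\chi\|$. This gives

$$
[1-O(\zeta)]\,\|\nabla\chi\|^2\le2.02\,m\zeta\sqrt N\,\|\nabla\chi\|+\Big[-\frac13+\frac15+O(\zeta^2)\Big]m^2\zeta^2N .
$$

Thus $\|\nabla\chi\|\le3m\zeta\sqrt N$. Since $e^2N/4\pi\le\zeta/100$,

$$
e^2\,G*|\chi|^2\le0.03\,m\zeta^2. \tag{22}
$$

The scalar charge density is bounded by an absolute constant times $|Z|\mathrm e^{-2r}$, and its integral is $Z\mathrm e^\mu[1+o(1)]$. Its contribution to $eG*\varrho$ therefore differs from $-\zeta\mathrm e^\mu[1+o(1)]/(1+r)$ by at most $C_1\zeta/(1+r)^2$, for an absolute $C_1$. This fixes $C_1$. The scalar contribution to $eG*\mathbf I$ is $O(g^2a^2m\zeta^2)=o(m\zeta^2)$.

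These bounds and (22) show that

$$
(V,\mathbf A,\mu)\longmapsto(eG*\varrho,\ G*\mathbf I,\ \mu+c_0)
$$

preserves (21). Outside a ball common to all the data, $|V|+|e\mathbf A|\le m\zeta^2/6$, so (12) controls the tails. Continuity and compactness follow as in Step 4.

At a fixed point, $c_0=0$ and hence $\mu=o(1)$. This gives the required solution and its profile.

For the radial system, set $\mathbf A=0$ and omit its update. Restrict $V$ and $u$ to radial functions, and $\chi$ to the $s_{1/2}$ partial wave, which is preserved by $H$. The proofs of Lemmas 1 and 2 apply in these subspaces, and the first two hydrogen levels are unchanged. The density $|\chi|^2=f^2+h^2$ is radial, so the map preserves the restriction and the same argument applies. ∎

## IV. Conclusion

The logarithmic model has exact particle-like solutions with both matter fields present and all of Maxwell's equations satisfied. Taking $N=1$ and $j=1/2$ in Theorem 1 gives a single fermion with angular momentum exactly $1/2$, for every $m>0$ and all nonzero $e$ and $g$. Since $Q$ ranges over a half-line, the scalar particle number $(Q-eN)/g$ can be chosen to be an integer as well.

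The conjecture of Ref. [3] is therefore false for the complete field equations. Theorem 2 disproves it for the radial equations too, with either sign of the spinor source. Those equations have solutions at every pair of nonzero couplings, and solutions with $N=1$ for all sufficiently small $e$. As $e\to0$, the binding energy, of order $m(eZ)^2$, tends to zero but stays positive.

These results do not contradict the numerical search of Ref. [3], which held the central values of the matter fields equal to one. Our solutions have small amplitude, and we do not identify them with the computed branch. We have not evaluated $E_0$ or $Q_0$; the proof requires a very large $Q_0$ because some errors decay only as powers of $1/\ln\ln R$. The dynamical stability of both families remains open.
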